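% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\magnification=1200
\NoBlackBoxes
\def\ls{\vskip.20in}
\def\ss{\vskip.10in}
\def\P{\Bbb P}
\def\C{\Bbb C}
\def\bt{$\bullet$}
\def\ev{\operatorname{ev}}
\def\eps{\epsilon}
\document

\centerline{\bf Counting Rational Space Curves by Factoring Polynomials}
\ls

The smooth irreducible rational curves of degree $d$ in complex $\P^n$, $n\geq 3$, form a variety $V_{d,n}$ of dimension $(n+1)d+n-3$. Incidence with general linear subspaces $A_1,\ldots,A_k$ of codimensions $a_1,\ldots,a_k$ imposes $\sum(a_i-1)$ conditions. We give a short proof of Ran's theorem [1] that two invariants of the resulting locus can be computed recursively, for all $d$, $n$ and $(a.)$:
\roster
\item"{\bt}" when the locus is finite, its number of points, the {\it Schubert degree} (formula (7) below);
\item"{\bt}" when it is a curve, its geometric genus $g$, the {\it linear genus} (formula (10)). As in [1], the smooth complete model $B$ is not assumed connected, and the number computed is $\deg K_B=2g-2$.
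\endroster
\ss

Ran works on the surface swept out over $B$ and, for the genus, on a larger family containing it. The structure of that surface is established in [2, \S1] by semistable reduction and deformation theory. The other standard route goes through the space of stable maps [3]. There the degrees come from associativity [4] or from degeneration [5], and the genus comes from adjunction and the canonical class of that space [6], [7].

Here we need no surface, stable maps, semistable reduction or deformation theory. We show that the coordinate polynomials of a degenerating curve factor, and that the factors give an explicit local parameter on $B$. Both invariants are then read off from orders of vanishing. Beyond B\'ezout's theorem, the inverse function theorem and adjunction, the only result used is Kleiman's transversality theorem.

The use of one-parameter families and the count (2) of broken curves follow [1], and the use of adjunction follows [6]. Relation (7) is known: it is the associativity relation of [4] with one divisor insertion (compare [8]). The projective space of coefficients is the usual space of quasi-maps, and combining rational maps by juxtaposing the roots of their coordinates is familiar from topology [9].

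\subheading{1. Degrees}
\ss
For $d\geq 0$ and $k\geq 3$, let $M_{d,k}$ be the variety of maps $\P^1\to\P^n$ of degree $d$ with $k$ distinct marked points $t_1,\ldots,t_k$, up to reparametrization. Such a map is given by a vector $f=(f_0,\ldots,f_n)$ of binary forms of degree $d$ without common root. We write these as polynomials in an affine coordinate $t$. Keeping $t_1,t_2,t_3$ at three fixed points makes $M_{d,k}$ a dense open subset of
$$
\Pi=\P^{(n+1)(d+1)-1}\times(\P^1)^{k-3},\qquad
\dim\Pi=m(d,k):=(n+1)(d+1)+k-4 .
$$
Let $\ev:M_{d,k}\to(\P^n)^k$ be evaluation at the marked points. Let $\bar M_{d,k}$ be the closure of its graph in $\Pi\times(\P^n)^k$. All we use about this closure is that it is compact, that $\ev$ and the action of $PGL_{n+1}$ extend to it, and that its boundary has smaller dimension.

Kleiman's theorem [10, Theorem 2] says the following. Let a connected algebraic group act transitively on a complex variety $Y$, and let $Z,Z'$ be pure-dimensional varieties mapping to $Y$. After a general translation of $Z'$, the product $Z\times_YZ'$ is empty or of pure dimension $\dim Z+\dim Z'-\dim Y$, and it is smooth if $Z,Z'$ are. We call this (T). It will mostly be applied to $Z'=A:=\prod A_i\subset(\P^n)^k$ and to finitely many varieties $Z$ not depending on $A$.

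If $0\leq a_i\leq n$ and $\sum a_i=m(d,k)$, then $\ev^{-1}(A)\subset M_{d,k}$ is finite and reduced, and we let $N_d(a.)$ be its cardinality. In all other cases put $N_d(a.)=0$. These numbers are symmetric in the $a_i$. Forgetting the last point gives
$$
N_d(a_1,\ldots,a_k,0)=0,\qquad N_d(a_1,\ldots,a_k,1)=dN_d(a_1,\ldots,a_k). \tag 1
$$
Indeed, in the first case the remaining $k$ conditions have no solution by (T). In the second, each solution pulls a general hyperplane back to $d$ distinct unmarked points.

For $d\geq 1$, $\ev^{-1}(A)$ is a model of the locus in the introduction. A general $f$ is an embedding, so the irreducible variety $\{(x,A):\ev(x)\in A\}$ is birational, over the space of all $A$, to
$$
\{(C,P_1,\ldots,P_k,A)\ :\ C\in V_{d,n},\ P_i\in C\cap A_i\}.
$$
If $a_i\geq 2$, forgetting $P_i$ is birational too, since a general $A_i$ through $P_i$ meets $C$ nowhere else. (If $a_i=1$, the point $P_i$ is kept as part of the data, as in [1].) So the fibres over a general $A$ have isomorphic dense open subsets, and hence the same cardinality or the same smooth complete model. Fewer than three conditions can cut $V_{d,n}$ down to dimension $\leq 1$ only if $d=1$. We may then add hyperplanes without changing anything, so $k\geq 3$ is no restriction.
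\ss
Now fix $k\geq 4$, write $M=M_{d,k}$ and $m=m(d,k)$, and suppose
$$
1\leq a_i\leq n,\qquad \sum a_i=m-1 .
$$
By (T), $B^0=\ev^{-1}(A)\subset M$ is a smooth curve. Let $B$ be the normalization of its closure in $\Pi$. Our task is to describe $B$ near the finite set $B-B^0$.

A {\it type} is a pair $(e,J)$, where $0\leq e\leq d$ and $J\subset\{1,\ldots,k\}$ has at least two elements but contains at most one of $1,2,3$. We write $I$ for the complement of $J$, and $a_J=\sum_{j\in J}a_j$. For each type let
$$
\Delta=M_{d-e,|I|+1}\times_{\P^n}M_{e,|J|+1}
$$
be the variety of pairs of maps taking the same value, the {\it node}, at their last marked points. Define $\bar\Delta$ likewise from the $\bar M$'s. The other marked points give $\ev:\bar\Delta\to(\P^n)^k$. By homogeneity, each factor and its boundary are fibre bundles over $\P^n$. So $\Delta$ is smooth of dimension
$$
m(d-e,|I|+1)+m(e,|J|+1)-n=m-1,
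$$
and $\bar\Delta-\Delta$ has smaller dimension. By (T), {\it the points of $\bar\Delta$ over $A$ are finite in number, they lie in $\Delta$, and $\ev$ is transverse to $A$ at each of them.} We call them the {\it broken curves} of type $(e,J)$. Their number is
$$
D(e,J)=\sum_{s=0}^n N_{d-e}\big((a_i)_{i\in I},s\big)\,N_e\big((a_j)_{j\in J},n-s\big). \tag 2
$$
To see this, impose the incidence conditions on the two factors separately. If both resulting loci are nonempty, they have dimensions $s$ and $n-s$ for some $s$. Their last marked points sweep out cycles in $\P^n$ whose degrees are the two factors in (2). Moving the $A_j$, $j\in J$, by one general projectivity translates the second cycle, so (T) and B\'ezout's theorem give (2).

A point $b\in B-B^0$ has an image $(f_b;t_i(b))$ in $\Pi-M$. It therefore has a {\it bad point} in $\P^1$, meaning a common root of the entries of $f_b$ or a point where two of the $t_i(b)$ coincide. There are only finitely many $b$'s, bad points and broken curves. So we can choose the coordinates of $\P^n$ to be nonzero at every node, and at the image of every bad point under the map defined by $f_b$ after cancelling common factors.

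{\it From now on vectors are multiplied entry by entry.} Let $j_0<j_1$ be the two smallest elements of $J$. A point $x\in\Delta$ whose node has nonzero coordinates can be written
$$
x=\Big(\big(g;\ (t_i)_{i\in I},\ \tau\big),\ \ \big(g(\tau)q;\ (y_j)_{j\in J},\ \infty\big)\Big),
$$
where $q=q(y)$ is a vector of {\it monic} polynomials of degree $e$. We parametrize the second curve so that $y_{j_0}=0$ and $y_{j_1}=1$. We parametrize the first so that $t_1,t_2,t_3$ are at their fixed positions, with $\tau$ playing the role of $t_{j_0}$. The remaining data, with $g$ taken up to a scalar, are coordinates on $\Delta$. Choose the affine coordinate $t$ so that $t_1,t_2,t_3$, all bad points, all $t_i(b)$, and the points $t_i,\tau$ of all broken curves are finite.

For $\eps\in\C$ define $\gamma(x,\eps)=(f;t_1,\ldots,t_k)\in\Pi$ by
$$
f=gp,\qquad p(t)=\eps^e\,q\Big(\frac{t-\tau}{\eps}\Big),\qquad
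t_j=\tau+\eps y_j\quad(j\in J). \tag 3
$$
This is holomorphic also at $\eps=0$, where every entry of $p$ is $(t-\tau)^e$.

We need one fact about polynomials. For $u$ of degree $\leq d-e$ and $w$ monic of degree $e$,
$$
(u,w)\mapsto uw\quad\text{is a local isomorphism wherever $u,w$ are coprime,} \tag 4
$$
the target being the polynomials of degree $\leq d$. Both spaces have dimension $d+1$. A tangent vector with $\dot uw+u\dot w=0$ has $w\mid\dot w$ and $\deg\dot w<e$, so it is zero. This proves (4).

\proclaim{Gluing lemma 1.1} Let $x_0$ be a broken curve of type $(e,J)$. On a small neighborhood of $(x_0,0)$ in $\Delta\times\C$ the following hold.

{\rm (a)} The map $\gamma$ embeds the part $\eps\neq 0$ as an open subset of $M$. Its Jacobian is a unit times $\eps^{(n+1)e(e+1)/2+|J|-2}$.

{\rm (b)} The vectors $v_i=f(t_i)$, $i\in I$, and $v_j=\eps^{-e}f(t_j)$, $j\in J$, are holomorphic and nonzero. Let $z_1,\ldots,z_{m-1}$ be the functions obtained by substituting $v_1,\ldots,v_k$ in the linear equations of $A_1,\ldots,A_k$ respectively. Then $\eps,z_1,\ldots,z_{m-1}$ are coordinates.
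\endproclaim

\demo{Proof} (a) For small $\eps\neq 0$ the marked points are distinct. Near $\tau$, no entry of $g$ vanishes and $p$ has no common root. Elsewhere on $\P^1$, no entry of $p$ vanishes and $g$ has no common root. Hence $\gamma(x,\eps)\in M$.

The map $\gamma$ is composed of two steps. The first multiplies the coefficient of $y^{e-r}$ in each of the $n+1$ entries of $q$ by $\eps^r$, for $1\leq r\leq e$, and multiplies the $|J|-2$ free $y_j$ by $\eps$. It is injective for $\eps\neq 0$, and its Jacobian is the stated power of $\eps$. These products, together with $\eps$, are the coefficients of $p$ in powers of $t-\tau$ and the differences $t_j-\tau$. The second step translates by $\tau$ and replaces $(g,p)$ by $gp$. It is a local isomorphism by (4), since no entry of $g$ vanishes at $\tau$.

(b) We have $v_i=g(t_i)p(t_i)$ and $v_j=g(t_j)q(y_j)$. At $\eps=0$ these are $(t_i-\tau)^eg(t_i)$ and $g(\tau)q(y_j)$, which represent $\ev(x)$. Since $\ev$ is transverse to $A$ at $x_0$, the $z_r$ restrict to coordinates on $\eps=0$. \qed
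\enddemo

Thus $z_1=\cdots=z_{m-1}=0$ is a disc with coordinate $\eps$, and $\gamma$ embeds the punctured disc in $B^0$. The map from the whole disc lifts to the normalization $B$. Being injective off the centre, the lift is a chart. Call its centre $b(x_0)$. This point is not in $B^0$, because $t_{j_0}=t_{j_1}$ there.

\proclaim{Breaking lemma 1.2} The map $x_0\mapsto b(x_0)$ is a bijection from the set of broken curves of all types onto $B-B^0$.
\endproclaim

\demo{Proof} Take $b\in B-B^0$ and a bad point $\tau_0$ of $b$. Let $e\geq 0$ be its multiplicity as a common root of $f_b$, let $J=\{j:t_j(b)=\tau_0\}$, and let $I$ be the complement. Then $J$ contains at most one of $1,2,3$. By our choice of coordinates, {\it every} entry of $f_b$ vanishes to order exactly $e$ at $\tau_0$. So near $b$, (4) gives a unique factorization $f=gp$ in which the entries of $p$ are monic of degree $e$ and tend to $(t-\tau_0)^e$. The limit of $g$ has no entry vanishing at $\tau_0$. At points of $B^0$ the vector $f$ has no common root, so neither has $g$ or $p$, and they define maps of degrees $d-e$ and $e$.

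Approach $b$ along $B^0$. For $i\in I$ the point $[p(t_i)]\in\P^n$ tends to $[1:\cdots:1]$, and therefore
$$
\lim\,[g(t_i)]=\lim\,[f(t_i)]\in A_i\qquad(i\in I). \tag 5
$$
Suppose $|J|\leq 1$. Then $|I|\geq 3$, and $e\geq 1$ because $\tau_0$ is bad. By (5), $\bar M_{d-e,|I|}$ has a point over $\prod_{i\in I}A_i$. This contradicts (T), since
$$
m(d-e,|I|)\leq m-(n+1)-|J|<m-1-n|J|\leq\sum_{i\in I}a_i .
$$
So $(e,J)$ is a type.

Put $\tau=t_{j_0}$ and $\eps=t_{j_1}-t_{j_0}$, and solve (3) for $q$ and the $y_j$. This writes the points of $B^0$ near $b$ as $\gamma(x,\eps)$, with $x\in\Delta$ and $\eps\to 0$. For $j\in J$ the vector $g(\tau)/g(t_j)$ tends to $(1,\ldots,1)$, so
$$
\lim\,[g(\tau)q(y_j)]=\lim\,[f(t_j)]\in A_j .
$$
By compactness, $x$ converges to some $x_0\in\bar\Delta$ along a sequence tending to $b$. By (5) and the last formula, $x_0$ lies over $A$, so it is a broken curve. The points $(x,\eps)$ of the sequence then lie eventually on the disc of $x_0$ and tend to its centre. Hence $b=b(x_0)$.

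Finally, for any broken curve $x_0$, the point $b(x_0)$ has just one bad point, and this recovers the type of $x_0$. By uniqueness of the factorization, the construction above inverts $\gamma$ on the punctured disc of $x_0$. So $b(x_0)$ determines $x_0$. \qed
\enddemo

Let $H$ be the hyperplane class of the first factor of $\Pi$, and let $h$ be its degree on $B$. Take $i\in\{1,2,3\}$ and a general linear form $\ell$ on $\C^{n+1}$. As $t_i$ is fixed, $\ell(f(t_i))$ is a section of $H$. Its zeros on $B^0$ are the solutions of the incidence problem in which $A_i$ is cut by $\ell=0$, and they are simple by (T). At a broken curve, Lemma 1.1(b) shows that its order is $e$ if $i\in J$ and $0$ otherwise. Summing over types, we get
$$
h=N_d(\ldots,a_i+1,\ldots)+\sum_{J\ni i}e\,D(e,J),\qquad i=1,2,3. \tag 6
$$
Comparing $i=1$ with $i=2$ gives
$$
N_d(a_1,a_2+1,\ldots)=N_d(a_1+1,a_2,\ldots)
+\sum_{J\ni 1}e\,D(e,J)-\sum_{J\ni 2}e\,D(e,J). \tag 7
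$$

This determines all the degrees, by induction on $k$ alone. By (2), the $D(e,J)$ involve only degrees with between $3$ and $k-1$ entries. A degree with $k\geq 4$ entries, one of which is $0$ or $1$, is reduced by (1). Otherwise we use (7) to move units from the second entry to the first. We stop when the second entry is $1$, so that (1) applies, or when the first exceeds $n$, so that the degree is $0$.

The induction starts from
$$
N_d(a_1,a_2,a_3)=1\quad\text{whenever}\quad 0\leq a_i\leq n,\ \ \sum a_i=m(d,3). \tag 8
$$
Here $m(d,3)\leq 3n$ forces $d\leq 1$. If $d=0$, the codimensions add up to $n$ and the $A_i$ meet in one point. If $d=1$, rescaling the $f(t_i)$ by fixed constants identifies $f$ with a relation $u_1+u_2+u_3=0$, where $u_i$ lies in the cone over $A_i$. The three cones have positive dimensions adding up to $n+2$, so they span $\C^{n+1}$ and meet pairwise in $0$. Hence there is one nonzero relation up to scalar. Its terms are pairwise independent, so it does define a map of degree $1$. This proves (8).

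\subheading{2. Genera}
\ss
We now compute $\deg K_B$. If $k=3$, then $d=1$ and the conditions are linear on the projective space $\Pi$. So $B^0$ is an open subset of a line, nonempty by (8), and $B=\P^1$. Assume then that $k\geq 4$, and keep the notation of \S1.

For $i\geq 4$ let $H_i$ be the class of a point on the factor of $\Pi$ with coordinate $t_i$, and put $H_1=H_2=H_3=0$. For $i\geq 4$ the section $t_i-t_1$ of $H_i$ vanishes on $B$ exactly at the broken curves with $1,i\in J$. There it equals $\eps y_i$, with $y_i\neq 0$. So the degree of $H_i$ on $B$ is
$$
h_i=\sum_{J\ni 1,i}D(e,J). \tag 9
$$

Each of the $a_i$ linear equations of $A_i$, evaluated on $f(t_i)$, is a section of $H+dH_i$. These sections $\sigma_1,\ldots,\sigma_{m-1}$ cut out $B^0$ transversally in $M$. Adjunction therefore identifies $K_{B^0}$ with the restriction of
$$
L=K_\Pi+\sum_{i=1}^k a_i(H+dH_i)=(k-5)H+\sum_{i\geq 4}(da_i-2)H_i .
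$$
In local trivializations, this identification sends a generator $\Omega$ of $K_\Pi$ to the $1$-form $\Omega/(d\sigma_1\wedge\cdots\wedge d\sigma_{m-1})$ on $B^0$.

It remains to find the order of this form at a broken curve of type $(e,J)$. By Lemma 1.1,
$$
\gamma^*\Omega=\text{unit}\cdot\eps^{(n+1)e(e+1)/2+|J|-2}\,
d\eps\wedge dz_1\wedge\cdots\wedge dz_{m-1}.
$$
Up to units, $\sigma_r=\eps^ez_r$ for the $a_J$ equations belonging to $J$, and $\sigma_r=z_r$ for the others. Along $B$ the $z_r$ vanish, so $d(\eps^ez_r)=\eps^edz_r$. The form is therefore a unit times $\eps^{w(e,J)}d\eps$, where
$$
w(e,J)=(n+1)\frac{e(e+1)}{2}+|J|-2-e\,a_J .
$$
By Lemma 1.2, $\deg K_B$ is the degree of $L$ on $B$ plus the sum of these orders:
$$
\deg K_B=(k-5)h+\sum_{i\geq 4}(da_i-2)h_i+\sum_{(e,J)}w(e,J)\,D(e,J). \tag 10
$$
Formulas (2), (6) and (9) express the right side through the degrees found in \S1. This completes the proof of the theorem.

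\subheading{Examples} For conics meeting $7$ lines in $\P^3$, the types that occur have $e=1$ and $D=4$. There are $22$ with $|J|=3$ and $13$ with $|J|=4$. Since $18$ conics pass through a point and meet $6$ lines, $h=18+40=58$. Also $h_i=24$, and so
$$
\deg K_B=2\cdot 58+4\cdot 2\cdot 24-4(22+2\cdot 13)=116 .
$$

The hypothesis $n\geq 3$ served only to compare maps with smooth curves, so (10) can also be tested on plane quartics through $10$ points. There are $42$, $126$ and $3$ types with $(e,|J|)=(1,2)$, $(2,5)$ and $(3,8)$. They have $D=36,4,36$ and $w=-1,-8,-24$ respectively. Then $h=640$ and $h_i=152$, and
$$
\deg K_B=3200+6384-1512-4032-2592=1448 .
$$
This agrees with the genus $725$ found in [6].

\subheading{References}

1. Z. Ran: `On the variety of rational space curves' (alg-geom/9710034).

2. Z. Ran: `The degree of the divisor of jumping rational curves' (math/0002101).

3. W. Fulton and R. Pandharipande: `Notes on stable maps and quantum cohomology' (alg-geom/9608011).

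4. M. Kontsevich and Yu. Manin: `Gromov--Witten classes, quantum cohomology, and enumerative geometry', Comm. Math. Phys. 164 (1994), 525--562.

5. R. Vakil: `The enumerative geometry of rational and elliptic curves in projective space' (alg-geom/9709007).

6. R. Pandharipande: `The canonical class of $\overline M_{0,n}(\P^r,d)$ and enumerative geometry', Internat. Math. Res. Notices 1997, no. 4, 173--186.

7. A. J. de Jong and J. Starr: `Divisor classes and the virtual canonical bundle for genus 0 maps' (math/0602642).

8. Y.-P. Lee and R. Pandharipande: `A reconstruction theorem in quantum cohomology and quantum K-theory' (math/0104084).

9. G. Segal: `The topology of spaces of rational functions', Acta Math. 143 (1979), 39--72.

10. S. Kleiman: `The transversality of a general translate', Compositio Math. 28 (1974), 287--297.

\enddocument
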